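# A short proof of one-hole ferromagnetism in the Kollar–Strack–Vollhardt–Holstein model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsura and Miyao recently proved that the one-hole ferromagnetism of Kollar, Strack and Vollhardt survives coupling to Holstein phonons of large frequency. We give an elementary proof. It uses the two-site Hamiltonian, one edge count, and the triangle inequality in the phonon occupation basis. It gives their theorem with all multiplicities, under weaker conditions on the repulsion and the frequency. Their theorem on the radiation field follows from the same argument.

## 1. Model and results

### The model

Let $(\Lambda,B)$ be a $Z$-regular graph with $N$ sites, $Z\ge1$. Assume the *cut condition*: at least $Z$ bonds leave every nonempty proper subset of $\Lambda$. In particular, the graph is connected.

There are $N-1$ electrons. Let $e_x$ and $d_x$ project onto the states in which $x$ is empty and doubly occupied, respectively. A doubly occupied site is a *doublon*, and $D=\sum_xd_x$. For real $t,U,V,X,F,F'$, put

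$$
\begin{aligned}
h_{xy}={}&\sum_\sigma(c^*_{x\sigma}c_{y\sigma}+\text{h.c.})\bigl(-t+X(n_{x,-\sigma}+n_{y,-\sigma})\bigr)+Vn_xn_y\\
&+F\sum_{\sigma,\sigma'}c^*_{x\sigma}c^*_{y\sigma'}c_{x\sigma'}c_{y\sigma}
+F'(c^*_{x\uparrow}c^*_{x\downarrow}c_{y\downarrow}c_{y\uparrow}+\text{h.c.}),\\
H={}&\sum_{xy\in B}h_{xy}+UD+\omega N_{\rm ph}+g\sum_xn_x(b_x+b_x^*).
\end{aligned}
$$

Here $N_{\rm ph}=\sum_xb_x^*b_x$, $\omega>0$, and $g=\sqrt{E_{\rm p}\omega}$ with $E_{\rm p}\ge0$. We assume $t\le0$ unless the graph is bipartite. We assume $F>0$, except in §3.2.

The Hamiltonian commutes with spin rotations. The largest total spin is $S_{\max}=(N-1)/2$, and a multiplet of this spin has dimension $N$. Write

$$
\tau=|t|,\qquad v=V-F,\qquad E_{\rm ref}=v(|B|-Z)-Z\tau .
$$

For $0<f\le F$, set

$$
\mu(f)=\frac{(X-t)^2}{f}+\Bigl|F'-\frac{(X-t)^2}{f}\Bigr|
=\max\Bigl\{F',\ \frac{2(X-t)^2}{f}-F'\Bigr\},
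$$

$$
U_c(f)=Z\Bigl(2\tau+\Bigl|V-\frac{F+f}{2}-2\tau\Bigr|+\mu(f)\Bigr).
$$

When $X=t$ we also allow $f=0$, with $\mu(0)=|F'|$.

### Previous results

Nagaoka [1] proved one-hole ferromagnetism for the Hubbard model at $U=\infty$, and Tasaki [2] simplified and extended the proof. Miyao [3] added phonons and photons at $U=\infty$. Without bosons, Kollar, Strack and Vollhardt (KSV) [4] proved ferromagnetism for $U>U_c(F)$. The best result for the coupled model is the following. I know of no proof of it other than the original one.

**Theorem** (Katsura–Miyao [5, Theorem 1.5]). *Let $X\ne t$ and $\Delta:=U-2E_{\rm p}-U_c(F)>0$. Suppose $\omega\ge4Z\tau E_{\rm p}/(3\Delta)$, which is no restriction if $\tau E_{\rm p}=0$. Then every ground state of $H$ has spin $S_{\max}$. The ground space has dimension $N$ if $t\ne0$, and $N^2$ if $t=0$.*

### The result proved here

Define

$$
\begin{gathered}
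u=\max\Bigl\{v+\mu(F),\ \ \tau-F+|2X-t|,\ \ \tau-\tfrac12(V+F)\Bigr\},\\
s=\max\{0,\,-\tfrac12v-\tau\},\qquad U_*=Z(u+s),\qquad \delta=U-2E_{\rm p}-U_* .
\end{gathered}\tag{1}
$$

Let $K=H-E_{\rm ref}+E_{\rm p}(N-1)$. Let $\lambda$ be the lowest eigenvalue of $K$ on the *all-up subspace*, the invariant subspace in which every electron has spin up.

**Theorem 1.**

(a) *If $\lambda<\delta$, then the ground energy of $K$ is $\lambda$ and every ground state has spin $S_{\max}$. The ground space has dimension $N$ if $t\ne0$, and $N^2$ if $t=0$.*

(b) $\displaystyle 0\le\lambda\le\min\Bigl\{Z\tau(1-e^{-E_{\rm p}/\omega}),\ \frac{Z\tau E_{\rm p}}{\omega+Z\tau}\Bigr\}$.

(c) *$U_*\le U_c(f)$ for every allowed $f$.*

The Katsura–Miyao theorem follows, since its hypotheses give

$$
\lambda\le Z\tau E_{\rm p}/\omega\le\tfrac34\Delta<\Delta\le\delta .
$$

Their finite-frequency result [5, Theorem 1.8] follows too. Their polaron operator is the all-up restriction of $K$, conjugated by a phonon displacement, so their polaron energy is $\lambda$. Their hypothesis is $\lambda<U-2E_{\rm p}-U_c(f)$ for some $f=a^2|X-t|<F$. Their branch $X=t$ corresponds to $f=0$.

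Theorem 1 is also strictly stronger. For $V=X=F'=0$ and $F=\tau$, we have $U_*=Z\tau$, whereas $U_c(F)=7Z\tau$. By (b), no condition on $\omega$ is needed once $U>U_*+3E_{\rm p}$.

### What is new in the proof

We make each bond term nonnegative and keep only its one-electron block. In the phonon occupation basis, what remains is a sum of squared differences. This replaces the following parts of [5].

| In [5] | Here |
|---|---|
| Lang–Firsov transformation (§2.1) | Completing a square |
| KSV decomposition with operators $P,Q,A,B,V^{(\pm)}$ and their identities (§2.2, Appendix A) | A two-site table and one edge count |
| Commutator proof of doublon conservation (Lemma 3.1) | A bond with one electron has no doublon |
| Schrödinger representation and Sobolev chain rule (Lemma 3.3) | The triangle inequality, term by term |
| Mehler kernel, Dyson series and Perron–Frobenius–Faris theorem (Proposition 5.1) | Zeros of a nonnegative eigenvector propagate |
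| The auxiliary parameter $a$ and its tuning (Lemma 5.4) | Not needed, since spins are aligned after doublons are excluded |

Several ideas are borrowed. Comparison with the all-up polaron, and the spin alignment argument in Step 4, are from [5]. Using the cut condition to control the density interaction goes back to [4]. Diagonalizing the bond term is the method of de Boer and Schadschneider [6], who applied it to ferromagnetism at half filling. Taking the norm over spin configurations is Tasaki's device [2]. Positivity arguments in Fock space (see, for example, [7]) and partially displaced trial states are standard in polaron theory.

## 2. Proof of Theorem 1

On a bipartite graph, changing the sign of $c_{x\sigma}$ on one sublattice sends $(t,X)$ to $(-t,-X)$. This preserves the spin operators and all the constants above, so we may assume $t=-\tau$. We also replace every $b_x$ by $-b_x$, so that the coupling becomes $-g\sum_xn_x(b_x+b_x^*)$.

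The coupling is infinitesimally $N_{\rm ph}$-bounded. Hence $K$ is self-adjoint and bounded below, has compact resolvent, and has form domain $\operatorname{dom}N_{\rm ph}^{1/2}$. Expectations below are quadratic forms on this domain.

### Step 1. Each bond is nonnegative

Define

$$
k_{xy}=h_{xy}+u(d_x+d_y)+2s\,e_xe_y+(v+\tau)(2-n_x-n_y)-v. \tag{2}
$$

We check that $k_{xy}\ge0$ on the 16 states of the two sites. The operator conserves $n_x+n_y$, and its entries come from three facts.

- A hopping electron has amplitude $-t+jX$, where $j$ is the number of electrons of opposite spin on the bond.
- The exchange term equals $-F(\frac12n_xn_y+2\mathbf S_x\cdot\mathbf S_y)$. It is $0$ if a site is empty. On two singly occupied sites it is $-F$ for a triplet and $F$ for the singlet. It is $-F$ for three electrons and $-2F$ for four.
- Write $|ab\rangle=c^*_{a\uparrow}c^*_{b\downarrow}\Omega$ for $a,b\in\{x,y\}$, where $\Omega$ is the vacuum. Hopping changes one label, and pair hopping interchanges $|xx\rangle$ and $|yy\rangle$. The singlet just mentioned is proportional to $|xy\rangle+|yx\rangle$.

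In normalized bases this gives

$$
\begin{array}{c|l|l}
n_x+n_y&\text{states}&\text{eigenvalues or matrix of }k_{xy}\\ \hline
0&\text{one state}&v+2\tau+2s\\
1&\text{two for each spin}&\tau\pm\tau\\
2&\text{three triplets}&0\\
2&|xx\rangle-|yy\rangle&u-v-F'\\
2&|xy\rangle+|yx\rangle,\ \ |xx\rangle+|yy\rangle&
\begin{pmatrix}2F&2(X-t)\\2(X-t)&u-v+F'\end{pmatrix}\\
3&\text{two for each spin}&u+F-\tau\pm(2X-t)\\
4&\text{one state}&2u+V+F-2\tau
\end{array}
$$

The first row is nonnegative by the choice of $s$. The two-electron rows are nonnegative exactly when $u-v\ge F'$ and $u-v+F'\ge2(X-t)^2/F$, that is, when $u\ge v+\mu(F)$. The last two rows are nonnegative by the other two terms in the definition of $u$. Thus $k_{xy}\ge0$.

### Step 2. Sum over the bonds

Put $\alpha=g/\omega$ and

$$
R=\omega\sum_z(b_z-\alpha n_z)^*(b_z-\alpha n_z)\ge0 .
$$

Since $\sum_zn_z^2=N-1+2D$, the phonon terms of $H$ equal $R-E_{\rm p}(N-1+2D)$. Regularity gives $\sum_{xy}(2-n_x-n_y)=Z$ and $\sum_{xy}(d_x+d_y)=ZD$. Summing (2) therefore yields

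$$
K=\sum_{xy}k_{xy}+R+\delta D+s(ZD-2M),\qquad M=\sum_{xy}e_xe_y. \tag{3}
$$

The last term is nonnegative. Indeed, a configuration with $D$ doublons has $D+1$ empty sites, and these form a nonempty proper subset of $\Lambda$. Exactly $M$ bonds lie inside this subset, and at least $Z$ leave it. Counting bond ends gives $Z(D+1)\ge2M+Z$, so $2M\le ZD$. In particular, the last term vanishes when $D=0$.

Let $k^{(1)}_{xy}$ be the block of $k_{xy}$ with $n_x+n_y=1$, extended by zero. Set

$$
Q=\sum_{xy}k^{(1)}_{xy}+R\ge0 .
$$

Dropping the other blocks from (3) gives

$$
K\ge Q+\delta D. \tag{4}
$$

A bond with one electron has no doublon before or after a hop. So $Q$ commutes with the projection $\Pi$ onto $\{D=0\}$.

### Step 3. The triangle inequality

Number the sites $1,\dots,N$. A configuration without doublons is a word $w\in\{0,\uparrow,\downarrow\}^\Lambda$ with a single $0$, located at the hole $h$. Use the basis

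$$
|w\rangle=(-1)^h\prod_{z\ne h}c^*_{z,w_z}\Omega ,
$$

with the factors in increasing order. Let $\mathcal S_h\cong(\mathbb C^2)^{\otimes(N-1)}$ be the span of the words with hole $h$. Let $P_{xy}$ be the unitary that interchanges the letters at $x$ and $y$.

Moving an electron from $y$ into a hole at $x$ carries its creation operator past $|x-y|-1$ others. Together with the prefactors, this gives the sign $-1$. Thus $k^{(1)}_{xy}=\tau(1-P_{xy})$ on $\mathcal S_x\oplus\mathcal S_y$, and it vanishes on the other $\mathcal S_h$.

Label phonon states by their occupation numbers $m\in\mathbb N_0^\Lambda$, and let $m+1_z$ have one more phonon at $z$. A vector $\Phi=\Pi\Phi$ is a function with values $\Phi(h,m)\in\mathcal S_h$, and

$$
\begin{aligned}
\langle\Phi,Q\Phi\rangle={}&\tau\sum_{xy\in B}\sum_m\bigl\|\Phi(y,m)-P_{xy}\Phi(x,m)\bigr\|^2\\
&+\omega\sum_{h,z,m}\bigl\|\sqrt{m_z+1}\,\Phi(h,m+1_z)-\alpha\mathbf 1_{z\ne h}\Phi(h,m)\bigr\|^2 .
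\end{aligned}\tag{5}
$$

On two singly occupied sites, the table shows that $k_{xy}$ compresses to $2F$ times the singlet projection, which is $F(1-P_{xy})$. Hence (3) gives, for $\Phi=\Pi\Phi$,

$$
\langle\Phi,K\Phi\rangle=\langle\Phi,Q\Phi\rangle
+\frac F2\sum_{h,m}\ \sum_{xy\in B,\ x,y\ne h}\bigl\|(1-P_{xy})\Phi(h,m)\bigr\|^2 . \tag{6}
$$

An all-up vector is a scalar function of $(h,m)$. For such a vector, $P_{xy}$ drops out of (5) and the last sum in (6) vanishes. In particular, $\lambda\ge0$.

Given $\Phi=\Pi\Phi$, define the all-up vector $\rho(h,m)=\|\Phi(h,m)\|$. It has the same norm and the same expected phonon number as $\Phi$. Apply $\|\xi-\eta\|\ge\bigl|\|\xi\|-\|\eta\|\bigr|$ to every term of (5):

$$
\langle\Phi,Q\Phi\rangle\ge\langle\rho,Q\rho\rangle=\langle\rho,K\rho\rangle\ge\lambda\|\Phi\|^2 . \tag{7}
$$

Now assume $\delta>\lambda$. On the range of $1-\Pi$ we have $Q\ge0$ and $D\ge1$. So (4) and (7) give

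$$
K\ge\lambda\Pi+\delta(1-\Pi).
$$

The value $\lambda$ is attained on the all-up subspace. Therefore **the ground energy is $\lambda$, and no ground state contains a doublon.**

### Step 4. Spin and multiplicity

Let $\Phi$ be a ground state. By (6) and (7), $P_{xy}\Phi(h,m)=\Phi(h,m)$ for every bond that avoids $h$.

The graph with $h$ deleted is connected. Otherwise two of its components would each send at least $Z$ bonds to $h$, which has degree $Z$. Transpositions along the bonds of a connected graph generate all permutations of its sites. So each $\Phi(h,m)$ is a symmetric tensor, and $\Phi$ has spin $S_{\max}$.

By rotation invariance, the ground space is a sum of multiplets of dimension $N$. Their number is the dimension of the all-up ground space.

If $t=0$, then $K=R$ on the all-up subspace. Its kernel is spanned by one coherent state for each hole position, so there are $N$ multiplets.

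Let $t\ne0$, and let $\varphi\neq0$ be an all-up ground state. By (7), $|\varphi|$ is also one. In the basis $(h,m)$, each row of $K$ has finitely many nonzero entries. The off-diagonal entries are

- $-\tau$, between $(x,m)$ and $(y,m)$ for $xy\in B$;
- $-g\sqrt{m_z+1}$, between $(h,m)$ and $(h,m+1_z)$ for $z\ne h$.

None is positive. So if $|\varphi|$ vanishes at a point, the eigenvalue equation at that point forces it to vanish at every point joined to it by a nonzero entry.

For $g>0$, these entries connect all points: to change $m_z$, first move the hole off $z$. For $g=0$, ground states are supported on $m=0$, and hole moves connect those points. In both cases $\varphi(1,0)\ne0$. The linear functional $\varphi\mapsto\varphi(1,0)$ is thus injective on the all-up ground space, so there is exactly one multiplet. This proves (a).

### Step 5. The constants

*Proof of (b).* Fix $\theta\in[0,1]$. Let $\chi_h$ be the normalized coherent state with amplitude $(1-\theta)\alpha$ at $h$ and amplitude $\alpha$ elsewhere. Then $\langle\chi_x,\chi_y\rangle=e^{-\theta^2\alpha^2}$ for $x\ne y$. Inserting the all-up vector $\varphi(h,\cdot)=N^{-1/2}\chi_h$ into (5) gives

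$$
\lambda\le Z\tau\bigl(1-e^{-\theta^2E_{\rm p}/\omega}\bigr)+(1-\theta)^2E_{\rm p}.
$$

For the first bound, take $\theta=1$. For the second, use $1-e^{-x}\le x$ and take $\theta=\omega/(\omega+Z\tau)$.

*Proof of (c).* Put $\varepsilon=(F-f)/2\ge0$ and $r=v+\varepsilon-2\tau$. Then $U_c(f)/Z=2\tau+|r|+\mu(f)$. The definitions give

$$
s\le\tfrac12(|r|+\varepsilon),\qquad v+s\le\max\{v,0\},\qquad 0\le\mu(F)\le\mu(f).
$$

Also $|2X-t|\le\tau+2|X-t|\le\tau+f+\mu(f)$. Adding $s$ to each of the three terms that define $u$, we get

$$
\begin{aligned}
v+\mu(F)+s&\le2\tau+|r|+\mu(f),\\
\tau-F+|2X-t|+s&\le2\tau-2\varepsilon+\mu(f)+s\le2\tau+|r|+\mu(f),\\
\tau-\tfrac12(V+F)+s&=\tfrac12(\varepsilon-r)-F+s\le|r|+\varepsilon-F\le|r|.
\end{aligned}
$$

Hence $U_*\le U_c(f)$. This completes the proof of Theorem 1, and with it the Katsura–Miyao theorem. ∎

## 3. The companion results

This section is not needed for Theorem 1. It derives the other stability results of [5] by the same method.

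### 3.1. The radiation field

Embed $\Lambda$ in a cubic three-torus of side $L$. Join neighbours by piecewise smooth curves $C_{xy}$ of length at most $\ell_*$, with $C_{yx}$ the reverse of $C_{xy}$.

Photon modes are indexed by $p\in(2\pi/L)\mathbb Z^3$ and $j=1,2$. The free Hamiltonian $H_{\rm f}$ has frequency $|p|$ for $p\neq0$ and a positive frequency at $p=0$. The bond fields are

$$
A_{xy}=L^{-3/2}\sum_{0<|p|\le\kappa}\sum_j\frac{\chi(p)}{\sqrt{2|p|}}
\Bigl(a(p,j)\int_{C_{xy}}e^{ip\cdot r}\,\epsilon(p,j)\cdot dr+\text{h.c.}\Bigr).
$$

The bounded cutoff $\chi$ and the unit polarization vectors $\epsilon(p,j)$ are real and even in $p$. For $\gamma\in\mathbb R$, put $W_{xy}=e^{-i\gamma n_yA_{xy}}$ and

$$
K_\gamma=H_{\rm f}+UD+\sum_{xy}W_{xy}h_{xy}W_{xy}^*-E_{\rm ref}.
$$

Let $\lambda_\gamma$ be its lowest all-up eigenvalue. Let $v_*$ be the supremum of the vacuum expectations of $A_{xy}^2$ over all bonds and volumes.

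**Theorem 2.** *We have $v_*<\infty$ and $0\le\lambda_\gamma\le Z\tau(1-e^{-\gamma^2v_*/2})$. If $\lambda_\gamma<U-U_*$, the conclusions of Theorem 1(a) hold for $K_\gamma$ and $\lambda_\gamma$. In particular, they hold for every $\gamma$ if $U>U_*+Z\tau$.*

By Theorem 1(c), this contains [5, Theorem 1.9].

*Proof.* Modes absent from the $A_{xy}$ are in their vacuum in every ground state, so we discard them. Replace the remaining pairs of modes by

$$
\frac{a(p,j)+a(-p,j)}{\sqrt2},\qquad \frac{i\,(a(p,j)-a(-p,j))}{\sqrt2}.
$$

In these finitely many modes $a_l$, each $A_{xy}$ is a real linear combination of the commuting operators $a_l+a_l^*$. As in [3, 5], represent these operators as momenta on $L^2(\mathbb R^d)$. Then $H_{\rm f}$ is a harmonic oscillator and $T_{xy}=e^{i\gamma A_{xy}}$ is a translation. As a bounded perturbation of $H_{\rm f}$, the operator $K_\gamma$ has compact resolvent.

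The unitary $W_{xy}$ commutes with all electron occupation numbers and spins. So (3), (4) and (6) remain valid with $W_{xy}k_{xy}W_{xy}^*\ge0$ in place of $k_{xy}$, with $H_{\rm f}$ in place of $R$, and with $E_{\rm p}=0$. Sums over $m$ become integrals, and (5) becomes

$$
\langle\Phi,Q\Phi\rangle=\tau\sum_{xy}\bigl\|\Phi(y,\cdot)-P_{xy}T_{xy}\Phi(x,\cdot)\bigr\|^2+\langle\Phi,H_{\rm f}\Phi\rangle .
$$

Taking pointwise norms does not increase this form, by the triangle inequality and $\bigl|\partial_l\|\Phi\|\bigr|\le\|\partial_l\Phi\|$. Thus (7) holds. The ground energy, the spin, and the multiplicity at $t=0$ follow as before.

For $t\ne0$, a nonnegative all-up ground state $\rho\neq0$ satisfies

$$
\rho(y,\cdot)=(H_{\rm f}+Z\tau)^{-1}\Bigl(\lambda_\gamma\rho(y,\cdot)+\tau\sum_{x\sim y}T_{xy}\rho(x,\cdot)\Bigr).
$$

The oscillator resolvent has a strictly positive kernel, by Mehler's formula. Since the graph is connected, $\rho>0$ almost everywhere in every component.

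The all-up operator is real, so its ground space has a real orthonormal basis. If $\varphi$ is a real ground state, then $|\varphi|\pm\varphi$ are nonnegative vectors in the ground space, and their product is zero. One of them must therefore vanish. So every real ground state has a strict sign, and no two are orthogonal. There is exactly one multiplet.

The uniform hole state with the photon vacuum gives the upper bound on $\lambda_\gamma$, because $\langle T_{xy}\rangle=e^{-\gamma^2\langle A_{xy}^2\rangle/2}$ in the vacuum. Finally,

$$
\langle A_{xy}^2\rangle\le\|\chi\|_\infty^2\ell_*^2\,L^{-3}\sum_{0<|p|\le\kappa}|p|^{-1}\le\|\chi\|_\infty^2\ell_*^2\kappa^2,
$$

since at most $26n^2$ points of $\mathbb Z^3$ have maximum norm $n\ge1$. ∎

If both fields are present, write the phonons in position variables. For each hole position, $R+H_{\rm f}$ is then a harmonic oscillator with a shifted centre. The proof of Theorem 2 applies with this oscillator, under the condition that the all-up energy is less than $\delta$. The product trial state bounds that energy by $Z\tau(1-e^{-E_{\rm p}/\omega-\gamma^2v_*/2})$. This gives [5, Remark 1.11].

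### 3.2. The branch $F=0$, $X=t\ne0$

Assume, as in [5], that any two words with the same number of up spins are connected by hole moves. Then Theorems 1 and 2 remain true, with $f=0$.

Steps 1–3 and 5 are unchanged, the $2\times2$ matrix in the table now being diagonal. The ground states are therefore the minimizers of $Q$ on the range of $\Pi$, and their energy is $\lambda$.

In the basis $(w,m)$, the form (5) is a sum of terms $|a\Phi_i-b\Phi_j|^2$ with $a,b\ge0$. So the entrywise modulus of a ground state is a ground state. The uniqueness argument of Step 4, or that of Theorem 2, now applies with words in place of hole positions.

It shows that each of the $N$ magnetization sectors contains at most one ground state, up to scalars. The multiplet of an all-up ground state supplies one in each sector, so this multiplet is the whole ground space. Together with the case $X=t$, $F>0$ of Theorems 1 and 2, this gives [5, Remark 1.6 and Corollary 1.10].

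## References

1. Y. Nagaoka, *Ferromagnetism in a narrow, almost half-filled s band*, Phys. Rev. **147** (1966), 392.
2. H. Tasaki, *Extension of Nagaoka's theorem on the large-U Hubbard model*, Phys. Rev. B **40** (1989), 9192. See also the review arXiv:cond-mat/9712219.
3. T. Miyao, *Nagaoka's theorem in the Holstein–Hubbard model*, Ann. Henri Poincaré **18** (2017), 2849; arXiv:1611.08659.
4. M. Kollar, R. Strack and D. Vollhardt, *Ferromagnetism in correlated electron systems: Generalization of Nagaoka's theorem*, Phys. Rev. B **53** (1996), 9225; arXiv:cond-mat/9511060.
5. H. Katsura and T. Miyao, *Stability of Kollar–Strack–Vollhardt ferromagnetism under Holstein and quantized radiation couplings*, arXiv:2611.40300 (2026).
6. J. de Boer and A. Schadschneider, *Exact ground states of generalized Hubbard models*, Phys. Rev. Lett. **75** (1995), 4298; arXiv:cond-mat/9503122.
7. J. Lampart, D. Mitrouskas and K. Myśliwy, *On the global minimum of the energy–momentum relation for the polaron*, Math. Phys. Anal. Geom. **26** (2023), 17.
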